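# The infrared catastrophe for interacting Goldstone bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Absence of ground states is derived from a conservation law and a finite propagation speed, without assuming that the massless field is free. In a quantum spin system with a continuous symmetry in dimension $d\le 3$, a localized source can have a ground state in a vacuum representation only if it exerts no torque. If the symmetry is spontaneously broken, a generic source has no ground state. For $d=3$ a nonzero torque forces a power law of Bloch–Nordsieck type. The results are applied to the Heisenberg antiferromagnet, the XY model and generalized spin-boson models with an anharmonic field.

## 1 Introduction

A source coupled to a massless field may carry so many soft bosons that its Hamiltonian has no ground state in the Hilbert space of the vacuum. This is the infrared catastrophe of Bloch and Nordsieck. Arai, Hirokawa and Hiroshima [1, 2] sought the most general criterion for it that can be read off from the Hamiltonian. Consider their generalized spin-boson (GSB) model in three dimensions,
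$$A\otimes 1+1\otimes d\Gamma(|k|)+\sum_j B_j\otimes\phi\big(\hat\rho_j/\sqrt{|k|}\big),$$
with Schwartz functions $\hat\rho_j$. Their criterion says that a ground state $\varphi$ of finite mean boson number must satisfy
$$\sum_j\hat\rho_j(0)\,(\varphi,(B_j\otimes1)\varphi)=0.\tag{1.1}$$

For Nelson-type models the restriction on the boson number is unnecessary [3, 4, 5]. Absence of ground states is also known for variable coefficients [6], without ultraviolet cutoff [7], for a mobile source [8, 9], and for the strongly coupled spin-boson model [10].

In all these works the field is free, and the proofs rest on the pull-through formula or on Gaussian integration. Magnons and phonons interact with each other, and for them neither tool is available. Goldstone's theorem [11] and its refinements [12] produce gapless excitations, but do not decide whether a ground state survives a local perturbation. Buchholz's infraparticle theorem [13] is independent of the model, but assumes bounded fluctuations of the flux at infinity. We know of no earlier proof of the infrared catastrophe for interacting Goldstone bosons.

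Our starting point is that the operator in (1.1) is, up to a constant, the derivative of the interaction under the symmetry $\phi\mapsto\phi+s$ of the massless field. We call such a derivative the *torque*. It makes sense for any continuous symmetry, and we prove the following.

1. Take any finite-range spin system with a conserved charge in $d\le3$, in any ground state representation, and couple an atom to it locally. Then every ground state of the coupled system has zero torque (Theorem 3.3). The same holds for a mobile source at the bottom of its energy band (Theorem 3.7).
2. If $d=3$ and the torque is at least $\tau>0$ at low energy, the spectral measures of local vectors vanish at the threshold like a power. At weak coupling the exponent is at least a constant times $\tau^2$ (Theorem 3.4).
3. If the symmetry is spontaneously broken and $d\le 3$, a generic exponentially localized perturbation has no ground state (Theorem 3.6).
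4. In the ordered Heisenberg antiferromagnet and XY model with $d=2,3$, a transverse field of any nonzero strength at one site destroys the ground state (Theorem 4.3). For $d=3$ the power law holds in an explicit range of fields (Theorem 4.4).
5. The power law holds for GSB models with an anharmonic lattice field (Theorem 5.2). For these interacting fields, neither the dimension three nor the order $\tau^2$ can be improved (Theorem 5.3).

None of these results requires the self-interaction of the field to be weak.

Several ingredients are borrowed. Slowly varying rotations come from proofs of the Mermin–Wagner theorem [14]. The flux at infinity serves as a superselection charge in [13], and averages over times proportional to the radius appear in [15]. The unitary $U_0$ below is the charge-transfer operator of counting statistics [16]. The new point is that positivity of the energy alone controls this unitary on every low-energy vector, so that the estimate can be iterated over scales.

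Section 2 contains the abstract estimates, and Section 3 applies them to spin systems. Section 4 treats the Heisenberg and XY models, and Section 5 the anharmonic GSB models. Section 6 lists what remains open. Three technical lemmas are proved in the Appendix.

## 2 Twists of low-energy vectors: general aspects

We write $E(K)=\inf\sigma(K)$, $\langle X\rangle_\psi=(\psi,X\psi)$ and $\operatorname{Im}U=(U-U^*)/2i$. Expectations of semibounded operators are meant as quadratic forms. A ground state of $K$ is an eigenvector with eigenvalue $E(K)$.

### 2.1 A single scale

**Lemma 2.1.** *Let $K\ge0$ be self-adjoint, $F$ bounded and self-adjoint, and $u$ unitary. Put $|\psi|_K=\|K^{1/2}\psi\|$. Suppose that $u^{\pm1}$ preserve $D(K^{1/2})$ and that $|u^{\pm1}\psi|_K\le|\psi|_K+b\|\psi\|$. Let $\beta\ge b+\|F\|$ and*
$$U=e^{iK}u\,e^{-i(K+F)}u^*,\qquad Y=\operatorname{Im}U.$$
*Then for every unit vector $\psi\in D(K^{1/2})$, with $z=|\psi|_K+\beta$,*
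$$|\langle Y\rangle_\psi+\langle F\rangle_{u^*\psi}|\le4z^2,\qquad \|Y\psi\|\le3z,\qquad |Y\psi|_K\le|\psi|_K+2\beta.$$

*Proof.* Put $a=\|F\|$. The inequality $|e^{-ix}-1|^2\le2|x|$ and Duhamel's formula give, for unit $\chi$ and $|t|\le1$,
$$\|(e^{-itK}-1)\chi\|\le\sqrt2|\chi|_K,\qquad\|(e^{-it(K+F)}-1)\chi\|\le\sqrt2|\chi|_K+a.\tag{2.1}$$
Take $\chi=u^*\psi$ and $\eta=|\psi|_K+b$. Put $\xi=(e^{-iK}-1)\psi$ and $\xi'=(e^{-i(K+F)}-1)\chi$. Then
$$\langle U\rangle_\psi=1+(\xi,\psi)+(\chi,\xi')+(\xi,u\xi').$$
Here $|(\xi,\psi)|\le\eta^2$ and $|(\xi,u\xi')|\le\sqrt2\eta(\sqrt2\eta+a)$. Moreover
$$(\chi,\xi')=\langle e^{-iK}-1\rangle_\chi-i\int_0^1(e^{i(1-t)K}\chi,Fe^{-it(K+F)}\chi)\,dt,$$
so $|(\chi,\xi')+i\langle F\rangle_\chi|\le\eta^2+a(2\sqrt2\eta+a)$. The three errors add up to at most $4(\eta+a)^2\le4z^2$, which is the first bound. The second follows from $\|(U^{\pm1}-1)\psi\|=\|u\xi'-\xi\|\le2\sqrt2\eta+a$.

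For any unit $\chi$, conservation of $\langle K+F\rangle$ and (2.1) give
$$|e^{\pm i(K+F)}\chi|_K^2\le|\chi|_K^2+2a(\sqrt2|\chi|_K+a)=(|\chi|_K+\sqrt2a)^2.$$
Hence $|U^{\pm1}\psi|_K\le|\psi|_K+2b+\sqrt2a$, and the third bound follows. ∎

The hypothesis on $u$ will be checked with the next lemma.

**Lemma 2.2.** *Let $u(s)$ be a unitary group preserving $D(K^{1/2})$, and let $\psi\in D(K^{1/2})$ be a unit vector. If $p(s)=|u(s)\psi|_K^2$ is $C^2$ with $p''\le2k$, then $|u(s)\psi|_K\le|\psi|_K+|s|\sqrt k$.*

*Proof.* We have $0\le p(s)\le p(0)+p'(0)s+ks^2$ for all real $s$. Hence $|p'(0)|\le2\sqrt{kp(0)}$, and the claim follows. ∎

### 2.2 Many scales

Let $K_0,K_1\ge0$ be self-adjoint operators on one Hilbert space. Let $T$ and $F(s)$, $s\in\mathbb R$, be bounded and self-adjoint. Let $1\le\ell_0<\ell_1\le\infty$, and let a unitary group $u_\ell(s)$ be given for each finite $\ell\in[\ell_0,\ell_1]$. We make two assumptions.

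**(A.1)** For $j=0,1$ the group $u_\ell(s)$ preserves $D(K_j^{1/2})$, and for some $\kappa>0$,
$$\|K_j^{1/2}u_\ell(s)\psi\|\le\|K_j^{1/2}\psi\|+|s|\sqrt{\kappa\ell}\,\|\psi\|.$$

**(A.2)** $\|F(s)\|\le|s|\,\|T\|$ and $\|F(s)+sT\|\le C_1s^2$.

For $\sigma>0$ put $s=\sigma/\ell$, $u=u_\ell(s)$ and
$$U_0=e^{i\ell K_0}u\,e^{-i\ell K_0}u^*,\qquad U_1=e^{i\ell K_1}u\,e^{-i\ell(K_1+F(s))}u^*,\qquad Y_j=\operatorname{Im}U_j.$$
Let $\Gamma=\sqrt\kappa+\|T\|$ and $\beta=\sigma\Gamma$. Lemma 2.1 applies to $(K,F)=(\ell K_0,0)$ and to $(K,F)=(\ell K_1,\ell F(s))$ with this $\beta$, which does not depend on $\ell$. For unit $\psi$ and $z_j=|\psi|_{\ell K_j}+\beta$ it gives
$$|\langle Y_0\rangle_\psi|\le4z_0^2,\qquad|\langle Y_1\rangle_\psi-\sigma\langle T\rangle_{u^*\psi}|\le4z_1^2+C_1\sigma^2/\ell.\tag{2.2}$$
Thus the torque enters at first order in $\sigma$, while the errors on low-energy vectors are of second order.

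The power law needs two more assumptions. The second concerns a bounded operator $X$.

**(A.3)** There are $0<\tau\le\|T\|$ and $\epsilon_0>0$ such that $\langle T\rangle_\psi\ge\tau$ for all unit $\psi$ with $\langle K_1\rangle_\psi\le\epsilon_0$.

**(A.4)** For $\sigma=\tau/(210\Gamma^2)$ one has $\|U_0X-XU_1\|\le C_2/\ell$.

**Theorem 2.3.** *Assume (A.1)–(A.4). Then for all $\epsilon>0$,*
$$\|1_{[0,\epsilon]}(K_0)\,X\,1_{[0,\epsilon]}(K_1)\|\le C(\epsilon+\ell_1^{-1})^\alpha,\qquad\alpha=\frac{\tau^2}{3000\,(\sqrt\kappa+\|T\|)^2}.\tag{2.3}$$
*The constant $C$ depends only on $\ell_0,\kappa,\tau,\epsilon_0,C_1,C_2,\|T\|$ and $\|X\|$.*

*Proof.* Take $\sigma$ as in (A.4), so that $105\beta^2=\sigma\tau/2$. For $\ell>0$ let
$$\mathcal S_j(\ell)=\{\psi\in D(K_j^{1/2}):|\psi|_{\ell K_j}\le\beta\|\psi\|\}.$$
Let $\Theta(\ell)\le\|X\|$ be the least nonnegative constant with
$$|(\psi_0,X\psi_1)|\le\Theta(\ell)\|\psi_0\|\|\psi_1\|,\qquad\psi_j\in\mathcal S_j(\ell).$$
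Choose $\ell_*\ge\ell_0$ with $4\beta^2/\ell_*\le\epsilon_0$ and $C_1\sigma^2/\ell_*\le\beta^2$. Let $\ell_*\le\ell\le\ell_1$, take unit vectors $\psi_j\in\mathcal S_j(\ell)$, and put
$$\psi_0'=e^{Y_0/2}\psi_0,\qquad\psi_1'=e^{-Y_1/2}\psi_1.$$

*Step I: the product of the norms decreases.* We have $z_j\le2\beta$ and $\langle K_1\rangle_{u^*\psi_1}\le4\beta^2/\ell\le\epsilon_0$. Since $\|Y_j\|\le1$ and $e^y\le1+y+y^2$ on $[-1,1]$, Lemma 2.1, (2.2) and (A.3) give
$$\|\psi_0'\|^2\le1+52\beta^2,\qquad\|\psi_1'\|^2\le1-\sigma\tau+53\beta^2.$$
Hence $\|\psi_0'\|\|\psi_1'\|\le e^{-\sigma\tau/4}\le30^{-\alpha}$.

*Step II: the energies stay low on the next scale.* By Lemma 2.1, $|Y_j^n\psi_j|_{\ell K_j}\le(1+2n)\beta$. Summing the exponential series, we get
$$|\psi_j'|_{\ell K_j}\le2e^{1/2}\beta\le2e\beta\|\psi_j'\|.$$
Since $4e^2<30$, it follows that $\psi_j'\in\mathcal S_j(\ell/30)$.

*Step III: the overlap is nearly unchanged.* By unitarity, (A.4) also holds for the adjoints $U_j^*$. So $\|Y_0X-XY_1\|\le C_2/\ell$. Differentiating $e^{tY_0}Xe^{-tY_1}$ gives $\|e^{Y_0/2}Xe^{-Y_1/2}-X\|\le C_2/\ell$.

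Together the three steps yield
$$\Theta(\ell)\le30^{-\alpha}\,\Theta(\ell/30)+C_2/\ell.$$
Multiply by $\ell^\alpha$ and iterate until the scale falls below $\ell_*$. Since $\alpha<1$, the errors form a geometric series. Thus $\Theta(\ell)\le C\ell^{-\alpha}$ for all finite $\ell\le\ell_1$. Finally take $\ell=\min(\beta^2/\epsilon,\ell_1)$. ∎

## 3 Absence of ground states

### 3.1 Total Hamiltonians

Throughout this section $d\le3$. For $x\in\mathbb Z^d$ let $|x|=\max_i|x_i|$, and put $\Lambda_n=\{x:|x|\le n\}$. Each site carries a copy of a fixed matrix algebra. We write $\mathcal A_n$ for the algebra of $\Lambda_n$ and $\mathcal A$ for the quasi-local algebra. The bulk system is subject to the following conditions.

**(B.1)** The interaction terms $\Phi(Z)$, for finite $Z\subset\mathbb Z^d$, are self-adjoint, supported in $Z$, uniformly bounded, and zero if $\operatorname{diam}Z>r$.

**(B.2)** There are uniformly bounded self-adjoint on-site operators $q_x$ with $[\Phi(Z),\sum_{x\in Z}q_x]=0$ for all $Z$.

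The charges generate automorphisms $\gamma_\theta$ of $\mathcal A$, which act on $\mathcal A_n$ by conjugation with $\exp(i\theta\sum_{x\in\Lambda_n}q_x)$.

Let $\omega$ be any infinite-volume ground state of $\Phi$. Let $(\mathcal K,\pi,\Omega)$ be its GNS triple and $H_\omega\ge0$ its Hamiltonian, so that $H_\omega\Omega=0$. We usually omit $\pi$. We use the following standard facts [17, Proposition 5.3.19 and Section 6.2.1], [18].

- A local $X$ preserves $D(H_\omega)$, and $[H_\omega,X]=\sum_Z[\Phi(Z),X]$. The vectors $X\Omega$ form a core.
- The group $e^{itH_\omega}$ lies in $\pi(\mathcal A)''$.
- There are $C,v_0>0$ such that, if $X\in\mathcal A_n$ and $X'$ is supported at distance $\rho$ from $\Lambda_n$, then
$$\|[X,e^{itH_\omega}X'e^{-itH_\omega}]\|\le C|\Lambda_n|\,\|X\|\|X'\|\,e^{v_0|t|-\rho}.\tag{3.1}$$

The source is an atom with Hilbert space $\mathcal H$, possibly $\mathcal H=\mathbb C$. Fix $\mu>0$.

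**(B.3)** $A$ is self-adjoint and bounded from below on $\mathcal H$. The coupling is $V=\sum_{n\ge0}V_n$, where $V_n=V_n^*\in B(\mathcal H)\otimes\mathcal A_n$ and $\sum_ne^{\mu n}\|V_n\|<\infty$.

We let $\gamma_\theta$ act trivially on $B(\mathcal H)$. The total Hamiltonian on $\mathcal H\otimes\mathcal K$ and the torque are
$$H=A\otimes1+1\otimes H_\omega+V,\qquad T=\frac d{d\theta}\gamma_\theta(V)\Big|_{\theta=0}.$$

### 3.2 Twists and locality

Fix $v\ge4v_0$. For $\ell\geq 1$ put
$$R=v\ell,\qquad f(x)=\min\{1,\max\{0,2-|x|/R\}\},\qquad Q_f=\sum_xf(x)q_x.\tag{3.2}$$
We apply Section 2 with
$$K_0=1\otimes H_\omega,\quad K_1=H-E(H),\quad u_\ell(s)=e^{isQ_f},\quad F(s)=\gamma_{-s}(V)-V.$$

**Lemma 3.1.** *(A.1) and (A.2) hold with $\ell_1=\infty$, some $\ell_0$, and a constant $\kappa$ depending only on $\Phi$, $q$ and $v$. Moreover, for some $c>0$ and all $X\in B(\mathcal H)\otimes\mathcal A_{R/2}$,*
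$$\|[X,U_0]\|\le C\|X\|e^{-c\ell},\qquad\|U_1-U_0\|\le Ce^{-c\ell}.$$

*Proof.* By (B.3), the first two $s$-derivatives of $\gamma_s(V)$ and of $u_\ell(s)Vu_\ell(s)^*$ are bounded uniformly in $s$ and $\ell$. Since $\partial_s\gamma_s(V)=\gamma_s(T)$, this gives (A.2).

With $u=u_\ell(s)$ we have $uH_\omega u^*=H_\omega+W$, where
$$W=\sum_Z\big(u\Phi(Z)u^*-\Phi(Z)\big).$$
By (B.2), we may subtract a constant from $f$ in each term. Hence only the $O(R^d)$ sets on which $f$ is not constant contribute, and they lie in $\{R-r<|x|<2R+r\}$. On each of them $f$ oscillates by at most $r/R$. Therefore
$$\|\partial_s^2W\|\le\kappa_0R^{d-2}\le\kappa_0R,$$
with $\kappa_0>0$ depending only on $\Phi$ and $q$. This is the only place where $d\le3$ enters. For large $\ell$ the contribution of $V$ to the second derivative is also at most $\kappa_0R$. Lemma 2.2 now gives (A.1) with $\kappa=\kappa_0v$.

Put $U_0(t)=e^{itH_\omega}e^{-it(H_\omega+W)}$, so that $U_0=U_0(\ell)$. This family is the propagator generated by $W(t)=e^{itH_\omega}We^{-itH_\omega}$. By (3.1), for $|t|\le\ell$ the operator $W(t)$ lies within $Ce^{-c\ell}$ of its average under conjugation by the unitary group of $\mathcal A_{R/2}$. This average commutes with $B(\mathcal H)\otimes\mathcal A_{R/2}$. After decreasing $c$, we obtain
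$$\|[X,U_0(t)]\|\le C\|X\|e^{-c\ell},\qquad0\le t\le\ell.\tag{3.3}$$

Next, $u\gamma_{-s}(V_n)u^*=V_n$ for $n\le R$. So $u(H+F(s))u^*$ differs from $H+W$ by $O(e^{-\mu R})$ in norm. Consequently $U_1$ differs from $e^{i\ell H}e^{-i\ell(H+W)}$ by $O(\ell e^{-\mu R})$.

The operator $U_0(t)$ commutes with $A$ and preserves $D(H)$. On this domain
$$\frac d{dt}\,e^{itH}U_0(\ell-t)e^{-it(H+W)}=i\,e^{itH}[V,U_0(\ell-t)]e^{-it(H+W)}.$$
It follows that
$$\|e^{i\ell H}e^{-i\ell(H+W)}-U_0\|\le\int_0^\ell\|[V,U_0(t)]\|\,dt.\tag{3.4}$$
Apply (3.3) to $\sum_{n\le R/2}V_n$, and bound the rest of $V$ by (B.3). ∎

**Lemma 3.2.** *Let $Z_n$ be self-adjoint contractions on $\mathcal K$ with $\|[Z_n,X]\|\to0$ for every local $X$. Suppose $|\langle Z_n\rangle_\psi|\le a$ for all unit $\psi\in\ker H_\omega$. Then $\limsup_n|\langle1\otimes Z_n\rangle_\psi|\le a$ for all unit $\psi\in\mathcal H\otimes\mathcal K$.*

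*Proof.* It suffices to show that $\|Z\|\le a$ for every weak limit point $Z$. Such a $Z$ is self-adjoint and lies in $\pi(\mathcal A)'$. Let $\Pi$ be its spectral projection for $(a,\infty)$ or for $(-\infty,-a)$. Then $\Pi$ commutes with $e^{itH_\omega}$, so $\Pi\Omega\in\ker H_\omega$. The hypothesis forces $\Pi\Omega=0$. Since $\Omega$ is cyclic and $\Pi\in\pi(\mathcal A)'$, we get $\Pi=0$. ∎

### 3.3 The torque criterion and the power law

**Theorem 3.3.** *Assume (B.1)–(B.3) and $d\le3$. Then every ground state $\varphi$ of $H$ satisfies $(\varphi,T\varphi)=0$.*

*Proof.* Normalize $\varphi$, fix $\sigma>0$, and let $\ell\to\infty$. Since $\|uTu^*-T\|\le C\sigma/\ell$ and $K_1\varphi=0$, (2.2) gives
$$\limsup|\langle Y_1\rangle_\varphi-\sigma\langle T\rangle_\varphi|\le4\beta^2.$$
The operator $Y_0$ acts on $\mathcal K$ alone. By (2.2), its expectation in unit vectors of $\ker H_\omega$ has modulus at most $4\beta^2$. Lemmas 3.1 and 3.2 then give $\limsup|\langle Y_0\rangle_\varphi|\le4\beta^2$.

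Since $\|Y_1-Y_0\|\to0$, we conclude that $\sigma|\langle T\rangle_\varphi|\le8\sigma^2\Gamma^2$. Now let $\sigma\downarrow0$. ∎

**Theorem 3.4.** *Assume (B.1)–(B.3) and $d=3$. Suppose there are $\tau,\epsilon_0>0$ such that $\langle T\rangle_\psi\ge\tau$ for all unit $\psi$ with $\langle H\rangle_\psi\le E(H)+\epsilon_0$. Then for every $n$ and every $X\in B(\mathcal H)\otimes\mathcal A_n$,*
$$\|1_{[0,\epsilon]}(1\otimes H_\omega)\,X\,1_{[0,\epsilon]}(H-E(H))\|\le C_X\epsilon^\alpha,\qquad\epsilon>0.$$
*Here $\alpha$ is given by (2.3), with $\kappa$ depending only on $\Phi$ and $q$. In particular, for $\chi\in\mathcal H$ the spectral measure of $H$ in the vector $X(\chi\otimes\Omega)$ gives mass $O(\epsilon^{2\alpha})$ to $[E(H),E(H)+\epsilon]$.*

*Proof.* Take $v=4v_0$. Lemma 3.1 gives (A.1), (A.2) and (A.4), and (A.3) is the hypothesis. So Theorem 2.3 applies. The last assertion follows by taking adjoints in the bound for $X^*$. ∎

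**Remark 3.5.** The hypothesis can be read off from energies. Let $E_\theta$ be the bottom of the spectrum when $V$ is replaced by $\gamma_\theta(V)$. For unit $\psi$,
$$E_\theta\le\langle H\rangle_\psi+\theta\langle T\rangle_\psi+C_1\theta^2.\tag{3.5}$$
So the hypothesis holds for every positive $\tau$ below the right derivative of $E_\theta$ at $0$. A negative left derivative is treated by replacing $q$ with $-q$.

### 3.4 Generic sources

We now take $\mathcal H=\mathbb C$ and $A=0$. The sequences $(V_n)$ in (B.3) form a separable real Banach space $\mathfrak B$ with norm $\sum_ne^{\mu n}\|V_n\|$. We write $V$ both for the sequence and for its sum.

We say that $\omega$ *breaks the symmetry* if it is a factor state (for instance a pure state) and $\pi\circ\gamma_\theta$ is disjoint from $\pi$ for some $\theta$. For a translation invariant factor state and translation invariant charges, this just means that $\omega\circ\gamma_\theta\ne\omega$ for some $\theta$.

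**Theorem 3.6.** *Assume (B.1), (B.2) and $d\le3$, and let $\omega$ break the symmetry. Then the set of $V\in\mathfrak B$ for which $H_\omega+V$ has a ground state is meagre.*

*Proof.* The function $\mathcal E(V)=E(H_\omega+V)$ is concave and Lipschitz on $\mathfrak B$. Let $(\xi_j)$ be dense in $\mathcal K$. The set in question is the union over $j,k\geq 1$ of the closed sets
$$\{V:(\xi_j,e^{-t(H_\omega+V-\mathcal E(V))}\xi_j)\ge1/k\ \text{ for all }t>0\}.$$
Suppose it is not meagre. Then it contains an open ball $\mathcal O$.

The group $\gamma_\theta$ acts on $\mathfrak B$ isometrically and strongly continuously. So there are a smaller ball $\mathcal O'$ and $\theta_0>0$ with $\gamma_\theta\mathcal O'\subset\mathcal O$ for $|\theta|\le\theta_0$. Let $V\in\mathcal O'$, and let $\varphi_\theta$ be a normalized ground state of $H_\omega+\gamma_\theta V$. By Theorem 3.3 and (3.5),
$$\mathcal E(\gamma_{\theta'}V)\le\mathcal E(\gamma_\theta V)+C(\theta'-\theta)^2,\qquad|\theta|,|\theta'|\le\theta_0.$$
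Exchanging $\theta$ and $\theta'$ shows that $\mathcal E(\gamma_\theta V)$ has derivative zero. Thus $\mathcal E\circ\gamma_\theta=\mathcal E$ on $\mathcal O'$ for $|\theta|\le\theta_0$.

By Mazur's theorem [19], a continuous concave function on a separable Banach space is Gâteaux differentiable on a dense set. Choose a point of differentiability $V\in\mathcal O'$. For local self-adjoint $X$ and small real $t$,
$$\mathcal E(V+tX)=\mathcal E(\gamma_\theta(V+tX))\le\mathcal E(V)+t\langle\gamma_\theta(X)\rangle_{\varphi_\theta}.$$
Hence $\langle\gamma_\theta(X)\rangle_{\varphi_\theta}$ is the derivative of $\mathcal E$ at $V$ in the direction $X$, and does not depend on $\theta$.

So $\pi$ and $\pi\circ\gamma_\theta$ have a vector state in common for $|\theta|\le\theta_0$. Being factor representations, they are quasi-equivalent. The $\theta$ with this property form a subgroup of $\mathbb R$, which must therefore be all of $\mathbb R$. This contradicts symmetry breaking. ∎

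### 3.5 A mobile source

Suppose that $\Phi$, $q$ and $\omega$ are translation invariant. Let $\mathsf U_x$ implement the translations on $\mathcal K$, with $\mathsf U_x\Omega=\Omega$. Let $V\in\mathcal A_n$ be self-adjoint with torque $T$, and let $\zeta\ge0$. A particle that hops with amplitude $\zeta$ and carries the source $V$ is described at total momentum $P$ by
$$H(P)=H_\omega+V-\zeta\sum_{y\sim0}e^{iP\cdot y}\mathsf U_y\qquad\text{on }\mathcal K,$$
where $\sim$ denotes nearest neighbours.

**Theorem 3.7.** *Let $d\le3$, and let $P$ minimize $E(H(P))$. Then every ground state $\varphi$ of $H(P)$ satisfies $(\varphi,T\varphi)=0$.*

*Proof.* Take $\mathcal H=\ell^2(\mathbb Z^d)$ and let $A$ be $-\zeta$ times the adjacency operator. Put
$$\tilde V=\bigoplus_x\mathsf U_xV\mathsf U_x^*,\qquad H=A\otimes1+1\otimes H_\omega+\tilde V.$$
Then $H$ is the direct integral of the fibre operators, so $E(H)=E(H(P))$. Let $\tilde T$ be the torque of $\tilde V$. Put $v_1=2de\zeta$ and $v=4v_0+12v_1$. The proof of (A.1) and (A.2) in Lemma 3.1 applies to $\tilde V$ unchanged.

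Normalize $\varphi$, and let
$$\Psi_\ell(x)=g(x)e^{iP\cdot x}\mathsf U_x\varphi.$$
Here $g$ is real, normalized, supported in $|x|\le\ell^{3/4}$, and satisfies $\|\nabla g\|^2\le C\ell^{-3/2}$. The eigenvalue equation and summation by parts give $\langle K_1\rangle_{\Psi_\ell}\le C\|\nabla g\|^2=o(1/\ell)$. Also $\langle\tilde T\rangle_{\Psi_\ell}=\langle T\rangle_\varphi$. As before, (2.2) yields
$$\limsup|\langle Y_1\rangle_{\Psi_\ell}-\sigma\langle T\rangle_\varphi|\le4\beta^2.$$

We have $\|e^{|x|}Ae^{-|x|}\|\le v_1$. By the Dyson series, $\|e^{|x|}e^{-itH'}e^{-|x|}\|\le e^{v_1|t|}$ whenever $H'-A$ commutes with the position of the particle. Hence replacing $\tilde V$ by $1_{\{|x|\le R/4\}}\tilde V$ in the two evolutions of $U_1\Psi_\ell$ costs at most
$$C\ell\exp(-R/4+2v_1\ell+\ell^{3/4})\to0.$$
For large $\ell$ the truncated coupling belongs to $B(\mathcal H)\otimes\mathcal A_{R/2}$. So (3.3) and (3.4) give $\|(U_1-U_0)\Psi_\ell\|\to0$.

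Finally, $|\langle Y_0\rangle_{\Psi_\ell}|\le|\langle\mathsf U_{x_\ell}^*Y_0\mathsf U_{x_\ell}\rangle_\varphi|$ for some $|x_\ell|\le\ell^{3/4}$. Lemma 3.2 applies to these translates with $a=4\beta^2$. Again $\sigma|\langle T\rangle_\varphi|\le8\sigma^2\Gamma^2$ for every $\sigma>0$. ∎

## 4 The Heisenberg antiferromagnet and the XY model

### 4.1 Absence of ground states

Let $d\in\{2,3\}$ and $|\Delta|\le1$, and let $S_x^a$ be spin-$S$ matrices. On a torus of even side $L$ consider
$$H_{L,B}=-\sum_{\langle xy\rangle}(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y)-B\sum_xS^1_x.$$
At $B=0$, (B.1) and (B.2) hold with $q_x=S_x^3$. The case $\Delta=0$ is the XY model. The case $\Delta=-1$ is the Heisenberg antiferromagnet, after a rotation by $\pi$ about the third axis on one sublattice.

We use the product basis in which every $S^2_x$ is diagonal and $S^\pm_x=S^1_x\mp iS^3_x$ have nonnegative entries. Let $\mathcal A_+$ be the set of local operators with nonnegative entries. It contains $S^1_x$ and
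$$J_{xy}:=S^1_xS^1_y+\Delta S^3_xS^3_y=\tfrac{1-\Delta}4(S_x^+S_y^++S_x^-S_y^-)+\tfrac{1+\Delta}4(S_x^+S_y^-+S_x^-S_y^+).\tag{4.1}$$
By the Perron–Frobenius theorem, for $B>0$ the ground state of $H_{L,B}$ is unique and positive. Let $\omega_B$ be a weak* limit point of these states as $L\to\infty$, and let $\omega$ be a limit point of $\omega_B$ as $B\downarrow0$. Then $\omega$ is a translation invariant ground state for $B=0$. Put $m=\omega(S^1_0)$.

It is known that $m>0$ in the following cases:

- $\Delta=-1$, $d=3$, every $S$;
- $\Delta=-1$, $d=2$, $S\ge1$;
- $\Delta=0$, $d=2,3$, every $S$.

See [20, 21, 22] and [23, Chapters 3 and 4] for long-range order and for the passage from it to $m>0$.

**Lemma 4.1.** *As $n\to\infty$, the averages of $S^1_x$ and $S^2_x$ over $\Lambda_n$ converge strongly on $\mathcal K$ to $m$ and $0$, respectively.*

*Proof.* See Section 7.1. ∎

Let $H(P)$ be as in Section 3.5 with $V=\lambda S^2_0$. The torque is then $T=\lambda S^1_0$.

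**Lemma 4.2.** *Let each $H_j$ be $H(0)$ or $H(0)+J_{xy}$ for some bond $\langle xy\rangle$. Then for $O_j\in\mathcal A_+$ and $t_j\ge0$,*
$$(\Omega,O_0e^{-t_1H_1}O_1\cdots e^{-t_nH_n}O_n\Omega)\ge0.$$
*Moreover $E(H(P))\ge E(H(0))$ for all $P$.*

*Proof.* See Section 7.2. ∎

**Theorem 4.3.** *Suppose $m>0$. Then $H_\omega+\lambda S_0^2$ has no ground state for any $\lambda\ne0$. More generally, $H(0)$ has no ground state for any $\lambda\neq0$ and $\zeta\ge0$.*

*Proof.* Suppose that $H=H(0)$ has a ground state. Since $\mathcal A_+\Omega$ is total, there is $O\in\mathcal A_+$ with
$$\varphi=\lim_{t\to\infty}e^{-t(H-E(H))}O\Omega\ne0.$$
This vector is a ground state. By Lemma 4.2, $\langle\cdot\rangle_\varphi$ is nonnegative on $\mathcal A_+$, and $P=0$ minimizes the energy. Theorems 3.3 and 3.7 give $\langle S_0^1\rangle_\varphi=0$.

Assume that $\langle S^1_x\rangle_\varphi=0$, and let $y\sim x$. The function
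$$t\mapsto(\varphi,S^1_xe^{-t(H-E(H)+J_{xy})}\varphi),\qquad t\ge0,$$
is nonnegative by Lemma 4.2 and vanishes at $0$. Its right derivative there is $-\langle S^1_xJ_{xy}\rangle_\varphi$. Hence $\langle S^1_xJ_{xy}+J_{xy}S^1_x\rangle_\varphi\le0$.

On the other hand, (4.1) gives, entry by entry,
$$S^1_xJ_{xy}+J_{xy}S^1_x\ \ge\ \tfrac12(S_x^+S_x^-+S_x^-S_x^+)S^1_y\ =\ \big(S(S+1)-(S^2_x)^2\big)S^1_y\ \ge\ S\,S_y^1.$$
So $\langle S^1_y\rangle_\varphi=0$. By induction this holds at every site, which contradicts Lemma 4.1 and $m>0$. ∎

### 4.2 The power law

Let $d=3$. Put $\varepsilon(k)=2\sum_i(1-\cos k_i)$ and
$$G=(2\pi)^{-3}\int_{[-\pi,\pi]^3}\frac{dk}{\varepsilon(k)}\approx0.2527.$$

**Theorem 4.4.** *Let $d=3$, $-1\le\Delta\le0$ and $0<|\lambda|<m/(2G)$. Then the conclusion of Theorem 3.4 holds for $H=H_\omega+\lambda S^2_0$, with any $0<\tau<|\lambda|(m-2G|\lambda|)$.*

*Proof.* We use Gaussian domination at zero temperature [20, 21]. For $a=1,2$ and every real function $h$ on the torus with $\sum_xh_x=0$, it states that
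$$H_{L,B}+\sum_xh_xS^a_x+\frac1{2L^3}\sum_{k\ne0}\frac{|\hat h(k)|^2}{\varepsilon(k)}\ \ge\ E(H_{L,B}),$$
where $\hat h(k)=\sum_xh_xe^{-ik\cdot x}$. Reflection positivity, on which this rests, holds because $S^1$, $S^2$ and $iS^3$ are real matrices, $\Delta\le0$, and the field is the same at all sites.

For finitely supported $h$ the inequality passes to the limit on local vectors, and so holds as a form inequality for $H_\omega$. Take $h=t(\delta_0-|\Lambda_n|^{-1}1_{\Lambda_n})$ and let $n\to\infty$. With $m_1=m$ and $m_2=0$, Lemma 4.1 gives
$$H_\omega+t(S^a_0-m_a)+Gt^2/2\ge0,\qquad t\in\mathbb R.$$
Therefore, for unit $\psi$,
$$|\langle S^a_0\rangle_\psi-m_a|\le y:=\sqrt{2G\langle H_\omega\rangle_\psi}.$$

We have $E(H)\le\langle H\rangle_\Omega=0$. So $\langle H\rangle_\psi\le E(H)+\epsilon_0$ implies $y^2/(2G)\le|\lambda|y+\epsilon_0$. Hence
$$\langle S^1_0\rangle_\psi\ge m-2G|\lambda|-\sqrt{2G\epsilon_0}.$$
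Take $\epsilon_0$ small and apply Theorem 3.4 with $q_x=\operatorname{sgn}(\lambda)S^3_x$. ∎

## 5 GSB models with an anharmonic field

### 5.1 Orthogonality in three dimensions

On $L^2(\mathbb R^{\Lambda_L})$, with coordinates $\phi_x$ and momenta $p_x$, let
$$H_{\rm f}=\frac12\sum_{x\in\Lambda_L}p_x^2+\sum_{\langle xy\rangle}w(\phi_x-\phi_y),\qquad w(t)=\frac{t^2}2+\int\cos(kt)\,\nu(dk).$$
The second sum runs over bonds meeting $\Lambda_L$, and $\phi_x=0$ outside $\Lambda_L$. The measure $\nu$ is real and signed, with $\int(1+k^2)|\nu|(dk)<\infty$. It need not be small, and $w$ need not be convex. Put $w_2=1+\int k^2|\nu|(dk)$.

Let $A$ be as in (B.3), and let $B_x$, $x\in\Lambda_n$, be bounded self-adjoint operators on $\mathcal H$. For $L\ge n$ put
$$H=A\otimes1+1\otimes H_{\rm f}+V,\qquad V=\sum_{x\in\Lambda_n}B_x\otimes\phi_x,\qquad T=\sum_{x\in\Lambda_n}B_x.$$
The operator $V$ is infinitesimally $H_{\rm f}$-bounded, so $H$ is self-adjoint on the decoupled domain. For $\nu=0$ this is a lattice GSB model, and $T$ is the counterpart of the operator in (1.1).

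Let $d=3$, $v_0=\sqrt{6(1+e)w_2}$ and $v=2v_0$. For $n\le R\le L/2$, take $f$ from (3.2) and put
$$u=u_\ell(s)=e^{is\sum_xf(x)p_x},\qquad W=uH_{\rm f}u^*-H_{\rm f},\qquad U_0(t)=e^{itH_{\rm f}}e^{-it(H_{\rm f}+W)}.$$
The next lemma is a variant of the propagation bounds in [24].

**Lemma 5.1.** *We have $\|[\phi_x,U_0(t)]\|\le|s|\,e^{v_0|t|+|x|-R}$.*

*Proof.* See Section 7.3. ∎

**Theorem 5.2.** *Let $d=3$ and $T\ge\tau>0$. Then for all $\epsilon>0$,*
$$\big\|\big(1\otimes1_{[0,\epsilon]}(H_{\rm f}-E(H_{\rm f}))\big)\,1_{[0,\epsilon]}(H-E(H))\big\|\le C(\epsilon+L^{-1})^\alpha.$$
*Here $C$ does not depend on $L$, and $\alpha$ is given by (2.3) with $\kappa$ depending only on $w_2$.*

*Proof.* Take $K_0=1\otimes(H_{\rm f}-E(H_{\rm f}))$, $K_1=H-E(H)$, $F(s)=-sT$, $X=1$ and $\ell_1=L/(2v)$. Then (A.2) and (A.3) are immediate.

We have $u\phi_xu^*=\phi_x+sf(x)$. So the second $s$-derivative of the form $uK_ju^*$ is at most $w_2\sum_{\langle xy\rangle}(f(x)-f(y))^2\le Cw_2R$. Lemma 2.2 gives (A.1).

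Also $u(H+F(s))u^*=H+W$. The computation leading to (3.4) remains valid, because $V$ and $W$ are infinitesimally $H_{\rm f}$-bounded. Lemma 5.1 then gives $\|U_1-U_0\|\le Ce^{-v_0\ell}$, which implies (A.4). Apply Theorem 2.3. ∎

### 5.2 Sharpness

Let $\psi_\lambda$ be the positive normalized ground state of $H_{\rm f}+\lambda\phi_0$.

**Theorem 5.3.** *Suppose in addition that $\inf w''>0$. There are $c,C>0$, depending only on $w$ and $d$, with the following properties for $L\ge2$.*

1. *If $d=3$ and $0<|\lambda|\le1$, then $L^{-C\lambda^2}\le(\psi_0,\psi_\lambda)\le C_\lambda L^{-c\lambda^2}$.*
2. *If $d\ge4$, then $(\psi_0,\psi_\lambda)\ge e^{-C\lambda^2}$ for all $\lambda$.*

*Proof.* The upper bound is Theorem 5.2 with $\mathcal H=\mathbb C$, using $\phi\mapsto-\phi$ if $\lambda<0$.

For the lower bounds, consider fields $\phi_x(t)$ with $t\in\delta\mathbb Z\cap[-N,N]$ that vanish at $t=\pm N$. Give them the action
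$$\sum_t\Big\{\frac{|\phi(t+\delta)-\phi(t)|^2}{2\delta}+\delta\sum_{\langle xy\rangle}w(\phi_x(t)-\phi_y(t))+\delta\lambda(t)\phi_0(t)\Big\},$$
where $\lambda(t)=\lambda_1$ for $t<0$ and $\lambda(t)=\lambda_2$ for $t\ge0$. Let $Z(\lambda_1,\lambda_2)$ be the partition function. Then
$$\log\frac{Z(0,0)Z(\lambda,\lambda)}{Z(0,\lambda)Z(\lambda,0)}=\int_0^\lambda\!\!\int_0^\lambda\delta^2\sum_{t<0\le t'}\operatorname{Cov}(\phi_0(t),\phi_0(t'))\,d\lambda_1d\lambda_2.\tag{5.1}$$
By the Feynman–Kac formula, the left side tends to $-2\log(\psi_0,\psi_\lambda)$ as $\delta\to0$ and then $N\to\infty$.

We use the Helffer–Sjöstrand representation for uniformly convex gradient actions [25, 26]. It expresses the covariance as $\delta^{-1}$ times the expected time spent at $(0,t')$ by a random walk started at $(0,t)$ and killed at the boundary. The walk jumps by $\pm\delta$ in the $t$-direction at rate $\delta^{-2}$. Its spatial jump rates are the values of $w''$ along a Langevin process that evolves autonomously.

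Let $b_r$ be the displacement in the $t$-direction at time $r$. It is a simple random walk with variance $2r$. Conditioned on $b$ and on the Langevin process, the spatial coordinate is a Markov chain with symmetric time-dependent rates in $[\inf w'',w_2]$. Nash's inequality [27] and the Dirichlet Poincaré inequality bound its return probability by
$$k(r)=C(1+r)^{-d/2}e^{-cr/L^2}.$$
Also $\delta\sum_{t<0\le t'}\mathbb P(b_r=t'-t)\le\mathbb E|b_r|\le\sqrt{2r}$. Hence (5.1) is at most $\lambda^2\int_0^\infty\sqrt{2r}\,k(r)\,dr$. This integral is $O(\log L)$ for $d=3$ and $O(1)$ for $d\ge4$. ∎

## 6 Concluding remarks

The necessary condition (1.1) thus needs neither a Fock space nor a boson number. Dimension three is critical for a simple reason. A twist by an angle of order $1/R$, spread over a distance $R$, costs energy of order $R^{d-4}$. Over the time of order $R$ that a signal needs to reach the source, this produces a phase of order $R^{d-3}$, while the torque produces a phase of order one.

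Several questions are not settled here.

- The constant in the exponent (2.3) is far from optimal. One expects the exact exponent to involve the true stiffness and the speed of sound.
- For spin systems we do not prove that a ground state exists when the torque vanishes or when $d\ge4$. Our only converse is Theorem 5.3.
- Theorem 4.4 covers a bounded range of $\lambda$, and Theorem 3.7 covers only the bottom of the band.
- The method uses positivity of the energy, and so says nothing about embedded eigenvalues.

## 7 Appendix

### 7.1 Proof of Lemma 4.1

Applied to $\Omega$, the averages converge by the mean ergodic theorem. Their commutators with any local operator tend to zero. Hence they converge strongly to translation invariant self-adjoint operators $M_1,M_2\in\pi(\mathcal A)'$.

The translation invariant ground states are exactly the translation invariant states of minimal mean energy [17, Theorem 6.2.58]. Let $\rho$ be one of them at $B=0$. Using $\rho$ as a trial state at field $B$, and $\omega_B$ as a trial state at field $0$, gives $\rho(S^1_0)\le\omega_B(S^1_0)$. Hence $\rho(S^1_0)\le m$. By rotation invariance,
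$$\rho(S^1_0\cos\theta+S^2_0\sin\theta)\le m.$$

If $\Pi\ne0$ is a spectral projection of $M_1\cos\theta+M_2\sin\theta$, then $\Pi\Omega$ defines such a state $\rho$. Therefore $M_1\cos\theta+M_2\sin\theta\le m$ for all $\theta$.

For $\theta=0$, the identity $\langle M_1\rangle_\Omega=m$ gives $(m-M_1)\Omega=0$, and so $M_1=m$. Then $M_2\sin\theta\le m(1-\cos\theta)$. Letting $\theta\to0$ from both sides gives $M_2=0$. ∎

### 7.2 Proof of Lemma 4.2

First let $\zeta=0$, and allow the field $\lambda S^2$ in each $H_j$ to act at an arbitrary site. On the torus, replace $H_\omega$ by $H_{L,B}-E(H_{L,B})$ and $\Omega$ by the positive ground state. By (4.1), each $H_j$ then has nonpositive off-diagonal entries, so the expression is nonnegative.

Choose a sequence $(L,B)\to(\infty,0)$ along which the states converge to $\omega$. All the operators $H_j$ have a common lower bound $-c$. On $[-c,\infty)$ the function $x\mapsto e^{-tx}$, $t>0$, agrees with the Fourier transform of an integrable function. So it suffices to prove convergence with unitary groups in place of the semigroups.

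By the Dyson series, this reduces to the convergence of expectations of products of time-evolved local operators. That follows from weak* convergence of the states and norm convergence of the dynamics, the latter being a consequence of the Lieb–Robinson bound.

For $\zeta>0$, expand in the bounded hopping term and move all translations to the right, where they fix $\Omega$. Every term then has the form already treated.

The expansion of $H(P)$ differs from that of $H(0)$ only by phases. Hence, for $\xi\in\mathcal A_+\Omega$,
$$(\xi,e^{-tH(P)}\xi)\le(\xi,e^{-tH(0)}\xi)\le e^{-tE(H(0))}\|\xi\|^2.$$
These vectors are total, so $E(H(P))\ge E(H(0))$. ∎

### 7.3 Proof of Lemma 5.1

Let $\phi_x(t)$ and $\tilde\phi_x(t)$ be the Heisenberg evolutions of $\phi_x$ under $H_{\rm f}$ and $H_{\rm f}+W$. On the form domain of $H_{\rm f}$,
$$\phi_x(t)=\phi_x+tp_x-\int_0^t(t-t')\sum_{y\sim x}w'\big(\phi_x(t')-\phi_y(t')\big)\,dt'.$$
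The operators $\tilde\phi_x(t)$ satisfy the same equation with $s(f(x)-f(y))$ added to the argument of $w'$.

The function $w'(t)-t$ is bounded. So both families solve the same finite linear system with the same initial data and with bounded inhomogeneities. Hence $D_x(t)=\|\phi_x(t)-\tilde\phi_x(t)\|$ is finite and locally bounded.

For self-adjoint $a,b$ with bounded difference, $\|e^{ika}-e^{ikb}\|\le|k|\,\|a-b\|$. It follows that $\|w'(a)-w'(b)\|\le w_2\|a-b\|$.

Put $D(t)=\max_xe^{R-|x|}D_x(t)$. For neighbours $x,y$, the inequality $f(x)\ne f(y)$ implies $|x|>R-1$. Subtracting the two equations therefore gives, for $t\ge0$,
$$D(t)\le6(1+e)w_2\int_0^t(t-t')\big(D(t')+|s|\big)\,dt'.$$
By iteration, $D(t)+|s|\le|s|\cosh(v_0t)$. Negative times are treated in the same way. Since $\|[\phi_x,U_0(t)]\|=D_x(-t)$, the lemma follows. ∎
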